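\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\tG}{\tilde{\Gamma}}
\numberwithin{equation}{section}

\begin{document}
\title{Smallest twisted Alexander vanishing groups of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite groups occur as a smallest twisted Alexander vanishing group of a knot. This describes the image of the twisted Alexander vanishing order, as asked for by Ishikawa, Morifuji, and Suzuki, and we show that the image has natural density $1/2$. More generally, we classify the possible ranks of the twisted Alexander modules associated to the representations of a finite group. Each possibility is realized by hyperbolic knots which have no further vanishing up to a prescribed order.
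\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

To a knot $K$ in $S^3$ and a representation $\psi$ of its group $G(K)$, Lin \cite{Lin} and Wada \cite{Wada} associated the twisted Alexander polynomial $\D_K^\psi(t)$. Unlike the classical Alexander polynomial, it can be zero. This never happens for a fibered knot \cite{Cha}, whereas Friedl and Vidussi \cite{FV} proved that every non-fibered knot has a representation with finite image for which it does.

Following Ishikawa, Morifuji, and Suzuki \cite{IMS1}, we say that a finite group $G$ is a \textit{twisted Alexander vanishing (TAV) group of $K$} if some epimorphism $G(K)\to G$, followed by the regular representation, has zero twisted Alexander polynomial. For non-fibered $K$, the least order of such a group is the \textit{TAV order} $\ord(K)$, and a TAV group of $K$ of this order is a \textit{smallest TAV group} of $K$. We write $G'$ for the commutator subgroup of $G$ and $Z(G)$ for its center. A \textit{$p$-group} is a group of prime power order, the trivial group included.

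\begin{theorem}[{\cite[Theorem 1.5]{IMS1}}]\label{thm:IMS}
The TAV groups of knots are exactly the finite groups $G$ which are the normal closure of one element and for which $G'$ is not a $p$-group.
\end{theorem}

This theorem does not say which groups can be smallest, and Problem 5.4 of \cite{IMS1} asks for the set $\mathrm{Im}\,\ord$ of TAV orders of non-fibered knots. The following partial answers are known. Computer calculations give the values $24$, $60$, $96$, $120$, and $168$ \cite{IMS1,IMS2}. Every TAV group whose order is a product of three primes is smallest for some knot \cite{IMS2}, \cite[Theorem 1.5]{IMS3}. On the other hand, a smallest TAV group must be a \textit{seed}, that is, every nontrivial central subgroup must meet $G'$ nontrivially; this excludes the order $132$ \cite{IMS2,IMS4}. Our first theorem gives the complete answer.

\begin{theorem}\label{thm:smallest}
A finite group $G$ is a smallest TAV group of some knot if and only if the following conditions hold:
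\begin{itemize}
\item[(i)] $G$ is the normal closure of one element, and $G'$ is not a $p$-group;
\item[(ii)] $Z(G)\subset G'$;
\item[(iii)] $G$ has a faithful irreducible complex representation.
\end{itemize}
In this case $G$ is a smallest TAV group of infinitely many hyperbolic knots.
\end{theorem}

By a theorem of Gasch\"utz \cite{Gas}, condition (iii) means that the product of the minimal normal subgroups of $G$ is generated by one conjugacy class of $G$. That the last sentence of Theorem \ref{thm:smallest} follows from the existence of one knot was already shown in \cite[Theorem 1.4]{IMS3}.

\begin{corollary}\label{cor:image}
The set $\mathrm{Im}\,\ord$ consists of the orders of the groups in Theorem \ref{thm:smallest}. It has the following properties.
\begin{itemize}
\item[(i)] Its elements up to $126$ are
$$24,30,42,48,60,66,70,72,78,84,90,96,102,110,114,120,126.$$
\item[(ii)] A square-free integer belongs to it if and only if it can be written as $mk$, where $m$ has at least two prime factors, $\gcd(k,q-1)>1$ for every prime $q\mid m$, and $k$ divides $\prod_{q\mid m}(q-1)$.
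\item[(iii)] It contains all even numbers outside a set of density zero, and its odd elements have density zero. In particular, it has natural density $1/2$.
\end{itemize}
\end{corollary}

To prove Theorem \ref{thm:smallest}, we must make one polynomial vanish while keeping all those of smaller groups nonzero. In fact we can prescribe the ranks of all the modules involved. Let $\eta_K(\psi)$ be the rank over $\C[t^{\pm1}]$ of the twisted Alexander module of $\psi$. We call it the \textit{nullity}; it is positive if and only if $\D_K^\psi(t)=0$. Suppose that a group $H$ acts, through a finite quotient, on the right on a complex vector space $V$ by a representation $\rho$, and on the left on a rational vector space $W$. All such spaces are finite-dimensional. We put
$$\la\rho,W\ra_H=\dim_\C V\otimes_{\Q[H]}W,$$
which is the inner product of the two characters. For finite $H$, we call $W$ \textit{admissible} if it has no simple submodule on which $H$ acts through a $p$-group. Our second theorem is the following.

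\begin{theorem}\label{thm:nullity}
Let $G$ be a finite group which is the normal closure of an element $g$.
\begin{itemize}
\item[(i)] For every knot $K$ and every epimorphism $f\colon G(K)\to G$, there is an admissible $\Q[G']$-module $W$ such that $\eta_K(\rho\circ f)=\la\rho,W\ra_{G'}$ for all complex representations $\rho$ of $G$.
\item[(ii)] Let $W$ be an admissible $\Q[G']$-module and $N$ a positive integer. Then there are infinitely many hyperbolic knots $K$, with epimorphisms $f\colon G(K)\to G$ sending a meridian to $g$, such that
$$\eta_K(\psi)=\la\psi,W\ra_{G(K)'}$$
for every complex representation $\psi$ of $G(K)$ whose image has order at most $N$. Here $G(K)'$ acts on $W$ through $f$.
\end{itemize}
\end{theorem}

Note that $\psi$ in (ii) need not factor through $G$. The bound $N$ cannot be removed (Proposition \ref{pro:sharp}). Theorem \ref{thm:IMS} corresponds to the fact that $G'$ has a nonzero admissible module exactly when it is not a $p$-group.

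The closest earlier result is \cite[Theorem 1.6]{IMS3}: each faithful irreducible representation of a TAV group has zero polynomial for some knot. We can now say exactly which irreducible representations can vanish while all the others do not.

\begin{corollary}\label{cor:pattern}
Let $G$ be a finite group which is the normal closure of one element, and $\mathcal S$ a set of isomorphism classes of irreducible complex representations of $G$. There are a knot $K$ and an epimorphism $f\colon G(K)\to G$ with $\mathcal S=\{\rho\mid\D_K^{\rho\circ f}(t)=0\}$ if and only if $\mathcal S$ is closed under Galois conjugation and under tensoring with one-dimensional representations, and $\rho(G')$ is not a $p$-group for any $\rho\in\mathcal S$.
\end{corollary}

The proof of Theorem \ref{thm:nullity} has two steps. We first find a knot whose nullities are large enough, by adapting the semi-direct product construction of \cite[Section 4]{IMS1}. We then remove the unwanted part of the module by twisting along unknotted curves. These twists are instances of Fox's congruence moves \cite{Fox}, and they do not change the small finite quotients of the knot group.

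Section 2 collects the algebraic and topological tools. In Section 3 we study the effect of twisting and prove Theorem \ref{thm:nullity}. Theorem \ref{thm:smallest} and the corollaries are proved in Section 4. In Section 5 we show that the bound $N$ is needed, and determine the smallest TAV groups of general $3$-manifolds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Twisted Alexander polynomials}
With Section 5 in mind, we work with an oriented link $L\subset S^3$. Let $E_L$ be its exterior, $G(L)=\pi_1(E_L)$, and $\phi\colon G(L)\to\Z$ the homomorphism sending each oriented meridian to $1$. For a representation $\psi\colon G(L)\to\mathrm{GL}(V)$, let $\gamma\in G(L)$ act on the right on $V[t^{\pm1}]$ and on $V(t)=V\otimes\C(t)$ by $\psi(\gamma)t^{\phi(\gamma)}$. Then $\D_L^\psi(t)$ is the order of $H_1(E_L;V[t^{\pm1}])$, and
$$\eta_L(\psi)=\dim_{\C(t)}H_1(E_L;V(t)).$$
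The nullity is additive under direct sums. Hence a finite group $H$ is a TAV group of $L$ if and only if $\eta_L(\rho\circ f)>0$ for some epimorphism $f\colon G(L)\to H$ and some irreducible representation $\rho$ of $H$. In particular, if $\psi$ is irreducible with finite image and $\eta_L(\psi)>0$, then the image of $\psi$ is a TAV group of $L$.

\subsection{Representations of finite groups}
For a finite group $H$ and a prime $p$, let $O^p(H)$ be the subgroup generated by the elements of order prime to $p$. It is the smallest normal subgroup whose index is a power of $p$, and its abelianization has order prime to $p$. A $\Q[H]$-module is admissible if and only if it has no nonzero $O^p(H)$-invariant vector for any $p$.

For $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$, we write $\rho^\sigma$ for the Galois conjugate of a representation $\rho$ with finite image. The next lemma is elementary Clifford theory.

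\begin{lemma}\label{lem:clifford}
Let $H$ be a normal subgroup of a finite group $\Gamma$ with $\Gamma/H$ abelian. Let $W$ be a simple $\Q[H]$-module and $\rho$ an irreducible representation of $\Gamma$ with $\la\rho,W\ra_H\neq0$.
\begin{itemize}
\item[(i)] An irreducible representation $\rho'$ of $\Gamma$ satisfies $\la\rho',W\ra_H\ne0$ if and only if $\rho'\cong\rho^\sigma\otimes\lambda$ for some $\sigma$ and some one-dimensional representation $\lambda$ of $\Gamma/H$. In this case $\la\rho',W\ra_H=\la\rho,W\ra_H$.
\item[(ii)] $W$ is admissible if and only if $\rho(H)$ is not a $p$-group.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The character of $W$ is rational, so $\la\rho^\sigma\otimes\lambda,W\ra_H=\la\rho,W\ra_H$. Conversely, assume $\la\rho',W\ra_H\neq0$. The irreducible constituents of $W\otimes\C$ form one Galois orbit. Hence $\mathrm{Hom}_H(\rho^\sigma,\rho')\neq0$ for some $\sigma$. The abelian group $\Gamma/H$ acts on this space, and a common eigenvector is a nonzero $\Gamma$-map $\rho^\sigma\otimes\lambda\to\rho'$ for some $\lambda$. It is an isomorphism by Schur's lemma.

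(ii) The subgroup $O^p(H)$ is normal in $\Gamma$. Thus it acts trivially on $W$, or on the space of $\rho$, as soon as it fixes a nonzero vector there. Since $W\otimes\C$ and $\rho|_H$ have a common constituent, it acts trivially on one of them if and only if it does so on the other.
\end{proof}

\subsection{The module of a finite quotient}\label{sub:module}
Let $F\colon G(L)\to\Gamma$ be an epimorphism onto a finite group of order $n$. Let $\tG\subset\Gamma\times\Z$ be the image of $F\times\phi$, let $\mu\in\tG$ be the image of a meridian, and put $\Gamma_0=F(\ker\phi)$. Then $\tG=\Gamma_0\rtimes\la\mu\ra$, and $\Gamma_0=\Gamma'$ if $L$ is a knot. The element $z=\mu^n$ is central, and
$$A=\Q(z)\otimes_{\Q[z^{\pm1}]}\Q[\tG]$$
is a finite-dimensional $\Q(z)$-algebra. We define a finitely generated left $A$-module by
$$M(L,F)=H_1(E_L;A)=A\otimes_{\Z[\tG]}H_1(\ker(F\times\phi);\Z).$$
The second equality holds because $A$ is a central localization of $\Z[\tG]$.

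\begin{lemma}\label{lem:semisimple}
The algebra $A$ is semisimple, and every finitely generated left $A$-module is isomorphic to $A\otimes_{\Q[\Gamma_0]}W$ for some $\Q[\Gamma_0]$-module $W$.
\end{lemma}

\begin{proof}
It suffices to show that $A\otimes_{\Q[\Gamma_0]}W$ is simple when $W$ is simple, since $A=A\otimes_{\Q[\Gamma_0]}\Q[\Gamma_0]$ is a direct sum of such modules. This module is the localization of
$$B=\Q[\tG]\otimes_{\Q[\Gamma_0]}W=\bigoplus_{i\in\Z}\mu^i\otimes W,$$
in which each summand is a simple $\Gamma_0$-module. We call $i$ the degree.

Let $B_1\subset B$ be a nonzero $\Q[\tG]$-submodule. It contains an element whose lowest degree is $0$; let $l$ be its highest degree. The part of $B_1$ supported in degrees $0,\dots,l$ is a $\Gamma_0$-module. Its projections to the summands of degrees $0$ and $l$ are nonzero, and hence onto. By subtracting translates of its elements by powers of $\mu$, we can therefore reduce any element of $B$ to one supported in degrees $0,\dots,l-1$. Thus $B/B_1$ is finite-dimensional over $\Q$, so $B_1$ and $B$ have the same localization. This proves simplicity.
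\end{proof}

If $\rho\colon\Gamma\to\mathrm{GL}(V)$ is a representation, then $V(t)$ is a right $A$-module on which $z$ acts as $t^n$. By semisimplicity, $H_1(E_L;V(t))\cong V(t)\otimes_AM(L,F)$. Consequently,
\begin{equation}\label{eq:nullity}
M(L,F)\cong A\otimes_{\Q[\Gamma_0]}W\quad\Longrightarrow\quad\eta_L(\rho\circ F)=\la\rho,W\ra_{\Gamma_0}\ \text{ for all }\rho.
\end{equation}
In particular, the nullity of a representation with finite image is unchanged by Galois conjugation, and by tensoring with $\zeta^\phi$ for a root of unity $\zeta$.

\subsection{Existence of knots and links}
We use the following theorem of Gonz\'alez-Acu\~na \cite{GA} and Johnson \cite{Joh}; see also \cite{JL} for the specification of the meridian.

\begin{theorem}\label{thm:johnson}
If a finitely generated group is the normal closure of an element $\mu$, then it is the image of a knot group under a homomorphism sending a meridian to $\mu$.
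\end{theorem}

The next lemma is needed only to make our examples hyperbolic.

\begin{lemma}\label{lem:kawauchi}
For every link $L$ there is a knot $c\subset E_L$ which is unknotted in $S^3$ and null-homotopic in $E_L$, and such that $L\cup c$ is hyperbolic.
\end{lemma}

\begin{proof}
By Kawauchi \cite[Theorem 1.1]{Kaw}, every link $J\subset S^3$ has an almost identical imitation $J^*$ which is hyperbolic. The imitation map $q\colon(S^3,J^*)\to(S^3,J)$ may be taken to be a diffeomorphism between tubular neighborhoods and to send exterior to exterior. It becomes homotopic to a diffeomorphism of pairs when any one component of $J^*$ and its image are deleted.

Take for $J$ the split union of $L$ and an unknot $O$, and write $J^*=L^*\cup c$ with $q(c)=O$. Then $c$ is unknotted and $L^*$ is equivalent to $L$. The map $E_{L^*}\to E_L$ has degree one, so it is surjective on fundamental groups. It is also injective on them, because link groups are residually finite and hence Hopfian. As $O$ is null-homotopic in $E_L$, so is $c$ in $E_{L^*}$.
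\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nullities of twisted Alexander modules}

In this section we show that every quotient of $M(L,F)$ is again the module of a link, and then construct knots with sufficiently large modules.

\subsection{Twisting along an unknot}
We keep the notation of Section \ref{sub:module}. We say that $F$ is \textit{$N$-complete} if every homomorphism from $G(L)$ to a group of order at most $N$ factors through $F$. Since $G(L)$ is finitely generated, every finite quotient map factors through an $N$-complete one.

Let $c\subset E_L$ be a knot which is unknotted in $S^3$ and represents an element of $\ker(F\times\phi)$. Put $X=E_{L\cup c}$. Let $T\subset\partial X$ be the torus around $c$, with meridian $a$ and preferred longitude $b$. Filling $T$ along $a+kb$ gives the exterior of an oriented link $L_k\subset S^3$, where $L_0=L$. The pull-back of $F\times\phi$ to $\pi_1(X)$ kills $a$ and $b$. It therefore induces a homomorphism $F_k\times\phi$ on $G(L_k)$, with the same image $\tG$ and the same values on meridians.

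\begin{lemma}\label{lem:complete}
If $F$ is $N$-complete and $N!$ divides $k$, then $F_k$ is $N$-complete.
\end{lemma}

\begin{proof}
A homomorphism from $\pi_1(X)$ to a group of order at most $N$ kills $b^k$. If it kills $ab^k$, then it kills $a$. So it descends to $G(L)$ and factors through $F$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $S\subset M(L,F)$ be the submodule generated by the class of a lift of $c$. Then $M(L_k,F_k)\cong M(L,F)/S$ for all but finitely many $k$.
\end{lemma}

\begin{proof}
The coefficient system is trivial on $T$, so $H_1(T;A)=Aa\oplus Ab$. Let $\iota\colon H_1(T;A)\to H_1(X;A)$ be induced by the inclusion. A Dehn filling attaches a $2$-cell and a $3$-cell, and $b$ is homotopic to $c$ in $E_L$. Hence
$$M(L_k,F_k)=H_1(X;A)/\iota(A(a+kb)),\qquad M(L,F)/S=H_1(X;A)/\mathrm{Im}\,\iota.$$
It is thus enough to prove, for all but finitely many $k$, that
\begin{equation}\label{eq:span}
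A(a+kb)+\ker\iota=H_1(T;A).
\end{equation}

Fix a transcendental number $\tau$ with $|\tau|=1$. The assignment $(x,i)\mapsto\tau^ix$ on $\tG$ extends to an injective ring homomorphism $A\to\C[\Gamma]$. This makes $U=\C[\Gamma]$ a right $A$-module of complex dimension $n$, on which $\tG$ preserves the standard Hermitian product $(\ ,\ )$. Every simple left $A$-module has the form $Ae$ for a nonzero idempotent $e$, and $U\otimes_AAe=Ue\neq0$. The exact functor $U\otimes_A-$ therefore kills no nonzero module, and we may check \eqref{eq:span} with coefficients in $U$.

A meridian of $L$ acts on $U$ with eigenvalues of the form $\tau\cdot(\text{root of unity})$, none of which is $1$. Hence $H_*(\partial E_L;U)=0$ and
$$H_1(\partial X;U)=H_1(T;U)=Ua\oplus Ub.$$
Up to sign, the intersection form on this space is
$$\omega(ua+vb,\,u'a+v'b)=(u,v')-(v,u').$$
By Poincar\'e--Lefschetz duality for the unitary system $U$ (``half lives, half dies''), the kernel $D$ of $H_1(\partial X;U)\to H_1(X;U)$ has dimension $n$, and $\omega$ vanishes on it.

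Put $U_k=\{u\in U\mid u(a+kb)\in D\}$. For $u\in U_k$ and $u'\in U_{k'}$ we have
$$0=\omega\bigl(u(a+kb),\,u'(a+k'b)\bigr)=(k'-k)(u,u').$$
The subspaces $U_k$ are thus mutually orthogonal, and at most $n$ of them are nonzero. If $U_k=0$, the $n$-dimensional subspaces $U(a+kb)$ and $D$ intersect trivially, so they span $H_1(T;U)$. This proves \eqref{eq:span}.
\end{proof}

\begin{proposition}\label{pro:reduce}
Suppose that $F\colon G(L)\to\Gamma$ is $N$-complete, and let $M_0$ be a quotient module of $M(L,F)$. Then there are infinitely many hyperbolic links $\hat L$, with as many components as $L$, and $N$-complete epimorphisms $\hat F\colon G(\hat L)\to\Gamma$ such that $M(\hat L,\hat F)\cong M_0$. The homomorphism $\hat F\times\phi$ has image $\tG$ and sends a meridian to $\mu$.
\end{proposition}

\begin{proof}
Suppose that the kernel of $M(L,F)\to M_0$ contains an element $x\ne0$. After multiplying $x$ by a nonzero element of $\Z[z^{\pm1}]$, we may assume that it is the class of an element of $\ker(F\times\phi)$. Represent this element by a knot $c\subset E_L$. Changing self-crossings of $c$ in a diagram of $L\cup c$ does not affect its homotopy class in $E_L$, so we may take $c$ to be unknotted in $S^3$.

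Let $k$ be a large multiple of $N!$. By Lemmas \ref{lem:complete} and \ref{lem:twist}, $F_k$ is $N$-complete and $M(L_k,F_k)\cong M(L,F)/Ax$. This module surjects onto $M_0$ with a kernel of smaller dimension over $\Q(z)$. After finitely many such steps, we may assume that $M(L,F)\cong M_0$.

Now take $c$ as in Lemma \ref{lem:kawauchi}, so that $S=0$. For all large multiples $k$ of $N!$, the map $F_k$ is $N$-complete and $M(L_k,F_k)\cong M_0$. By Thurston's hyperbolic Dehn surgery theorem \cite{Thu}, $L_k$ is hyperbolic for large $k$, with volume less than that of $X$ and converging to it. Hence infinitely many of the $L_k$ are distinct.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nullity}}
Let $I_H$ denote the augmentation ideal of $\Z[H]$. In \cite[Section 4.2]{IMS1}, vanishing is obtained from a left ideal which is unchanged on multiplication by the augmentation ideal. We need a lattice with this property in a prescribed module.

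\begin{lemma}\label{lem:lattice}
An admissible $\Q[H]$-module $W$ contains an $H$-invariant lattice $\Lambda$ of full rank with $I_H\Lambda=\Lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be any invariant lattice of full rank. For a prime $p$ dividing $|H|$, put $I=I_{O^p(H)}$ and $\Lambda_p=I\Lambda_0$. This subgroup is $H$-invariant because $O^p(H)$ is normal. It has full rank because $O^p(H)$ fixes no nonzero vector. The group $\Lambda_p/I\Lambda_p$ is a quotient of $(I/I^2)\otimes_\Z\Lambda_0$, and $I/I^2$ is the abelianization of $O^p(H)$. Hence $\Lambda_p/I\Lambda_p$, and with it $\Lambda_p/I_H\Lambda_p$, is finite of order prime to $p$.

Let $\Lambda\subset\Lambda_0$ be the lattice whose localization at $p$ is that of $\Lambda_p$ if $p$ divides $|H|$, and that of $\Lambda_0$ otherwise. It is $H$-invariant, and $\Lambda/I_H\Lambda$ has trivial localization at each prime dividing $|H|$. The element $\sum_{h\in H}h$ acts as zero on $W$ and as $|H|$ on $\Lambda/I_H\Lambda$. Therefore $\Lambda/I_H\Lambda=0$.
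\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nullity}]
(i) By Lemma \ref{lem:semisimple} and \eqref{eq:nullity}, there is a $\Q[G']$-module $W$ for which the formula holds. Suppose that $O^p(G')$ acts trivially on a simple submodule of $W$. Let $\rho$ be the regular representation of $G/O^p(G')$. Its restriction to $G'$ is a multiple of the regular representation of $G'/O^p(G')$, so $\la\rho,W\ra_{G'}>0$. Thus $G/O^p(G')$ is a TAV group whose commutator subgroup is a $p$-group. This contradicts Theorem \ref{thm:IMS}, so $W$ is admissible.

(ii) Let $\tilde G\subset G\times\Z$ be generated by $G'\times\{0\}$ and $\mu=(g,1)$. The projection $\tilde G\to G$ is onto and has central kernel, and the normal closure of $\mu$ maps onto $G$. The quotient of $\tilde G$ by this normal closure is therefore abelian. Since $\tilde G'=G'\times\{0\}$, it is trivial.

Take $\Lambda\subset W$ as in Lemma \ref{lem:lattice} with $H=G'$, and put
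$$B=\Z[\tilde G]\otimes_{\Z[G']}\Lambda,\qquad\overline G=B\rtimes\tilde G.$$
The group $\overline G$ is finitely generated. The normal closure of $\mu$ in $\overline G$ contains $\tilde G$, and hence $[\tilde G,B]=I_{\tilde G}B$, which equals $B$ because $I_{G'}\Lambda=\Lambda$. By Theorem \ref{thm:johnson}, there are a knot $K_0$ and an epimorphism $h\colon G(K_0)\to\overline G$ sending a meridian to $\mu$. Its composition with $\overline G\to\tilde G$ has the form $f_0\times\phi$ for an epimorphism $f_0\colon G(K_0)\to G$.

Choose an $N$-complete epimorphism $F\colon G(K_0)\to\Gamma$ such that $f_0=q\circ F$ for some $q\colon\Gamma\to G$. We regard $W$ as a $\Q[\Gamma']$-module through $q$. The subgroup $P=\ker(F\times\phi)$ has finite index in $\ker(f_0\times\phi)=h^{-1}(B)$, so $h(P)$ has finite index in $B$. Thus $h$ induces a surjection of $\Q[\tG]$-modules
$$H_1(P;\Q)\longrightarrow B\otimes\Q=\bigoplus_{i\in\Z}\mu^i\otimes W\cong\Q[\tG]\otimes_{\Q[\Gamma']}W.$$
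Localizing, we see that $M_0=A\otimes_{\Q[\Gamma']}W$ is a quotient of $M(K_0,F)$.

Proposition \ref{pro:reduce} now gives infinitely many hyperbolic knots $K$ and $N$-complete epimorphisms $\hat F\colon G(K)\to\Gamma$ with $M(K,\hat F)\cong M_0$. The epimorphism $f=q\circ\hat F$ sends a meridian to $g$. Any $\psi$ whose image has order at most $N$ factors through $\hat F$, and \eqref{eq:nullity} gives $\eta_K(\psi)=\la\psi,W\ra_{G(K)'}$.
\end{proof}

\begin{example}
Let $G=D_{15}$ be the dihedral group of order $30$. The only simple admissible module of $G'=\Z_{15}$ is the cyclotomic field $\Q(e^{2\pi i/15})$. So the four faithful irreducible representations of $G$ always have the same nullity, which can be any nonnegative even number but is never odd. For $G=S_4$, the only simple admissible module of $A_4$ is the three-dimensional one. The two three-dimensional irreducible representations of $S_4$ have the same nullity, and every nonnegative integer occurs.
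\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:smallest} and the corollaries}

\subsection{Proof of Theorem \ref{thm:smallest}}
Suppose that $G$ is a smallest TAV group of $K$, by means of an epimorphism $f$. Condition (i) holds by Theorem \ref{thm:IMS}. Choose an irreducible representation $\rho$ of $G$ with $\eta_K(\rho\circ f)>0$. Then $\rho(G)$ is a TAV group of $K$, so $\rho$ is faithful by minimality. This gives (iii).

For (ii) we refine the argument for seeds in \cite{IMS2,IMS4}. Let $g$ be the image of a meridian, and put $m=[G:G'Z(G)]$. Write $g^m=xy$ with $x\in G'$ and $y\in Z(G)$. By Schur's lemma $\rho(y)$ is a scalar, so there is a root of unity $\zeta$ with $\zeta^m\rho(y)=1$. The irreducible representation $\psi=(\rho\circ f)\otimes\zeta^\phi$ has positive nullity. Its image is generated by the normal subgroup $\rho(G')$ and the element $\zeta\rho(g)$, whose $m$-th power is $\rho(x)$. By minimality, $|G|\leq|\mathrm{Im}\,\psi|\leq m|G'|$. This forces $G'Z(G)=G'$.

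Conversely, assume (i), (ii), and (iii), and let $\rho$ be a faithful irreducible representation of $G$. Choose a simple $\Q[G']$-module $W$ with $\la\rho,W\ra_{G'}\neq0$. It is admissible by Lemma \ref{lem:clifford}(ii). Let $(K,f)$ be any of the pairs given by Theorem \ref{thm:nullity}(ii) for $W$ and $N=|G|$. Then $\eta_K(\rho\circ f)>0$, so $G$ is a TAV group of $K$.

Let $H$ be a TAV group of $K$ with $|H|\leq|G|$. Some irreducible representation $\psi$ of $G(K)$ factoring through $H$ has positive nullity, and hence $\la\psi,W\ra_{G(K)'}\neq0$. Apply Lemma \ref{lem:clifford}(i) to the finite group $\mathrm{Im}(f\times\psi)$ and its commutator subgroup. It shows that, up to conjugation,
$$\psi=(\rho^\sigma\circ f)\otimes\lambda$$
with $\lambda$ one-dimensional. The image of $\psi$ modulo scalars is then isomorphic to $G/Z(G)$. Moreover, $\mathrm{Im}\,\psi$ contains $\psi(G(K)')=\rho^\sigma(G')$, and by (ii) this includes the $|Z(G)|$ scalars in $\rho^\sigma(Z(G))$. Therefore $|H|\geq|\mathrm{Im}\,\psi|\geq|G|$, and $G$ is a smallest TAV group of $K$. \qed

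\begin{example}
Being a seed is not sufficient, even together with (i) and (iii): the central product of $\mathrm{SL}_2(\F_5)$ and $\Z_4$ is a seed which violates only (ii). The group $(\Z_3^2\times\Z_5)\rtimes\Z_2$, where $\Z_2$ acts by inversion, violates only (iii).
\end{example}

\subsection{Proof of Corollary \ref{cor:pattern}}
Take $W$ as in Theorem \ref{thm:nullity}(i). Then $\D_K^{\rho\circ f}(t)=0$ if and only if $\la\rho,W_0\ra_{G'}\ne0$ for some simple submodule $W_0\subset W$. The conditions on $\mathcal S$ follow from Lemma \ref{lem:clifford}.

Conversely, for each $\rho\in\mathcal S$ choose a simple $\Q[G']$-module $W_\rho$ with $\la\rho,W_\rho\ra_{G'}\neq0$. By Lemma \ref{lem:clifford}, the module $W=\bigoplus_{\rho\in\mathcal S}W_\rho$ is admissible, and it pairs nontrivially with exactly the members of $\mathcal S$. Apply Theorem \ref{thm:nullity}(ii) with $N=|G|$. \qed

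\subsection{Proof of Corollary \ref{cor:image}}
The first sentence is immediate from Theorem \ref{thm:smallest}. We use two simple observations. A finite solvable group with cyclic abelianization is the normal closure of one element. A group whose minimal normal subgroups have pairwise coprime orders has a faithful irreducible representation, by Gasch\"utz's criterion.

Let $m>1$ be odd and not a prime power, and let $u\in(\Z/m\Z)^\times$ satisfy $\gcd(u-1,m)=1$. The group $\Z_m\rtimes\la u\ra$ has commutator subgroup $\Z_m$ and trivial center, and its minimal normal subgroups lie in $\Z_m$. Hence
\begin{equation}\label{eq:meta}
m\cdot|\la u\ra|\in\mathrm{Im}\,\ord.
\end{equation}

(i) By \cite[Theorem 1.3 and Section 5]{IMS1}, no other number up to $126$ occurs, and $24,60,96,120$ do occur. Taking $u=-1$ in \eqref{eq:meta} gives all remaining values except $48$, $72$, and $84$. For these we take
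$$\mathrm{GL}_2(\F_3),\qquad\Z_2^2\rtimes D_9,\qquad(\Z_2^2\times\Z_7)\rtimes\Z_3.$$
Here $D_9$ acts through $D_3\cong\mathrm{GL}_2(\F_2)$, and $\Z_3$ acts nontrivially on both factors. These groups are solvable, with abelianizations $\Z_2$, $\Z_2$, and $\Z_3$, so their commutator subgroups have orders $24$, $36$, and $28$. The first group has center $\{\pm1\}\subset\mathrm{SL}_2(\F_3)$, which is its only minimal normal subgroup. The other two have trivial center, and their minimal normal subgroups are $\Z_2^2,\Z_3$ and $\Z_2^2,\Z_7$, respectively. Thus Theorem \ref{thm:smallest} applies.

(ii) Given $m$ and $k$ as in the statement, choose $u$ of order $\gcd(k,q-1)$ modulo each prime $q\mid m$. Then $u$ has order $k$, and \eqref{eq:meta} applies. Conversely, a group $G$ of square-free order has the form $\Z_m\rtimes\Z_k$ with $G'=\Z_m$, and $\Z_k$ acts nontrivially on each Sylow subgroup of $\Z_m$ (see \cite[Theorem 9.4.3]{Hall}). If $Z(G)\subset G'$, the action is faithful, so $k$ divides $\prod_{q\mid m}(q-1)$. If $G'$ is not a $p$-group, then $m$ has at least two prime factors.

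(iii) Let $n=2^am$ with $a\geq1$ and $m$ odd. Suppose that $m$ is not a prime power and has a prime factor $q\equiv1\pmod{2^a}$. Take $u$ of order $2^a$ modulo the $q$-part of $m$, and congruent to $-1$ modulo the remaining part. Then \eqref{eq:meta} gives $n\in\mathrm{Im}\,\ord$. For fixed $a$, the excluded $m$ have density zero, since $\sum1/q$ over the primes $q\equiv1\pmod{2^a}$ diverges. As the multiples of $2^a$ have density $2^{-a}\to0$, the assertion on even numbers follows.

For odd numbers, call a prime factor $q$ of $n$ \textit{isolated} if $q^2\nmid n$, $\gcd(q-1,n)=1$, and no prime power $r^i>1$ dividing $n$ is congruent to $1$ modulo $q$. We claim that then $n\notin\mathrm{Im}\,\ord$. Let $G$ have order $n$, and let $Q$ be a Sylow $q$-subgroup. Since $|\mathrm{Aut}\,Q|=q-1$, the normalizer of $Q$ centralizes it. By Burnside's transfer theorem, $Q$ has a normal complement $H$. For each prime $r$, the number of Sylow $r$-subgroups of $H$ is prime to $q$, so $Q$ normalizes one of them, say $R$. The Frattini quotient of $R$ is $\F_r^d$ with $r^d\mid n$, and $q$ does not divide $|\mathrm{GL}_d(\F_r)|$. Thus $Q$ acts trivially on this quotient, and hence on $R$ by coprimality. It follows that $G=H\times Q$, which violates condition (ii) of Theorem \ref{thm:smallest}. This proves the claim.

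It remains to show that almost all odd $n$ have an isolated prime factor. We use standard estimates found in \cite{Ten}; the implied constants below are absolute. Fix $w\geq3$, and let $x\to\infty$. Let $\mathcal Q$ be the set of primes $q$ with $\log x<q\leq x$ such that $q-1$ has no odd prime factor $p\leq w$. By Mertens' estimates for arithmetic progressions,
$$s:=\sum_{q\in\mathcal Q}\frac1q=(\delta_w+o(1))\log\log x,\qquad\delta_w=\prod_{3\leq p\leq w}\Bigl(1-\frac1{p-1}\Bigr)\gg\frac1{\log w}.$$
By the Tur\'an--Kubilius inequality, all but $o(x)$ of the integers $n\leq x$ have at least $s/2$ prime factors in $\mathcal Q$.

Suppose that $n\le x$ is odd and $q\in\mathcal Q$ is a non-isolated prime factor of $n$. Then one of the following holds:
\begin{itemize}
\item[(a)] $pq\mid n$ for a prime $p>w$ dividing $q-1$;
\item[(b)] $q^2\mid n$, or $q(jq+1)\mid n$ for some $j\geq1$.
\end{itemize}
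The Brun--Titchmarsh inequality gives $\sum_{q\leq x,\ p\mid q-1}1/q\ll(\log\log x)/p$, uniformly in $p$. So the number of pairs $(n,q)$ of type (a) is
$$\ll x\log\log x\sum_{p>w}\frac1{p^2}\ll\frac{x\log\log x}{w}.$$
The number of pairs of type (b) is at most $x\sum_{q>\log x}q^{-2}(2+\log x)\ll x$. With $o(x)$ exceptions, each odd $n\leq x$ without an isolated prime factor accounts for at least $s/2$ such pairs. These $n$ therefore have upper density $\ll1/(w\delta_w)\ll(\log w)/w$. Letting $w\to\infty$ completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

We first ask whether Theorem \ref{thm:nullity}(ii) holds without the bound $N$. Call two irreducible representations of $G(K)$ with finite image \textit{related} if they differ by Galois conjugation and tensoring with a one-dimensional representation. If the formula in that theorem held for all $\psi$ with finite image, then by Lemma \ref{lem:clifford} only finitely many classes of related representations would have positive nullity. For $W\neq0$ this is impossible, as the following variant of the argument of Friedl and Vidussi \cite{FV} shows.

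\begin{proposition}\label{pro:sharp}
A non-fibered knot $K$ has infinitely many pairwise unrelated irreducible representations with finite image and zero twisted Alexander polynomial.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a Seifert surface of minimal genus, and let $Y$ be $E_K$ cut along $\Sigma$. Pushing $\Sigma$ to one side, we have $P=\pi_1(\Sigma)\subset R=\pi_1(Y)\subset G(K)'$. Since $K$ is not fibered, $P\neq R$ and $G(K)'$ is not finitely generated \cite[Chapters 10 and 11]{Hem}. In particular, $P$ has infinite index in $G(K)'$. By Przytycki and Wise \cite{PW}, the group of a properly embedded, connected, $\pi_1$-injective surface in a compact $3$-manifold is separable. So for each $j$ there is a finite quotient $F\colon G(K)\to\Gamma$ with $F(P)\neq F(R)$ and $[\Gamma':F(P)]\geq j$.

Let $\rho$ be the regular representation of $\Gamma$, on $V=\C[\Gamma]$. The Mayer--Vietoris sequence $H_1(E_K;V(t))\to H_0(\Sigma;V(t))\to H_0(Y;V(t))$ gives
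$$\eta_K(\rho\circ F)\geq[\Gamma:F(P)]-[\Gamma:F(R)]\geq\tfrac12[\Gamma:F(P)]\geq\tfrac j2[\Gamma:\Gamma'].$$

Suppose that only finitely many classes have positive nullity. Dimension and nullity are constant on each class. The members of the class of $\psi$ which factor through $\Gamma$ number at most $[\Gamma:\Gamma']$ times the number of Galois conjugates of $\psi$. Decomposing $\rho$, we obtain $\eta_K(\rho\circ F)\leq C[\Gamma:\Gamma']$ with $C$ independent of $\Gamma$. This is a contradiction for $j>2C$.
\end{proof}

Next, TAV groups and the TAV order $\ord(Y,\phi)$ are defined in the same way for a compact connected orientable $3$-manifold $Y$ with empty or toroidal boundary and a non-fibered class $\phi\in H^1(Y;\Z)$. Problem 5.5 of \cite{IMS1} asks for their basic properties. In this generality only condition (iii) of Theorem \ref{thm:smallest} survives.

\begin{theorem}
A finite group $G$ is a smallest TAV group of some pair $(Y,\phi)$ if and only if it has a faithful irreducible complex representation. One can take $Y$ to be a hyperbolic link exterior. In particular, every positive integer has the form $\ord(Y,\phi)$.
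\end{theorem}

\begin{proof}
Necessity is proved as for knots. Conversely, let $\rho$ be a faithful irreducible representation of $G$, and let $x_1,\dots,x_s$ generate $G$, with $s\geq1$. Let $L$ be the trivial link with $s+1$ components. Its group is free on meridians $m_0,\dots,m_s$. Define $f(m_0)=e$ and $f(m_i)=x_i$ for $i\geq1$, so that $f(\ker\phi)=G$. Write $f=q\circ F$ with $F\colon G(L)\to\Gamma$ a $|G|$-complete epimorphism. Then $q(\Gamma_0)=G$.

Computing with a wedge of circles, we see that $M(L,F)$ is the kernel of a map $A^{s+1}\to A$. This map is onto because $\mu-1$ divides the unit $z-1$. Hence $M(L,F)\cong A^s$. Choose a simple $\Q[\Gamma_0]$-module $W$ with $\la\rho\circ q,W\ra_{\Gamma_0}\neq0$. Proposition \ref{pro:reduce} gives a hyperbolic link $\hat L$ and a $|G|$-complete $\hat F$ with $M(\hat L,\hat F)\cong A\otimes_{\Q[\Gamma_0]}W$. By \eqref{eq:nullity}, $G$ is a TAV group of $\hat L$; in particular, $\phi$ is not fibered.

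Let $\psi$ be an irreducible representation of $G(\hat L)$ with positive nullity whose image has order at most $|G|$. It factors through $\Gamma$, and by Lemma \ref{lem:clifford}(i) it agrees on $\Gamma_0$ with some $\rho^\sigma\circ q$, up to conjugation. Its image thus contains a copy of $G$, so $G$ is smallest. The last assertion follows by taking $G$ cyclic.
\end{proof}

Finally, our description of $\mathrm{Im}\,\ord$ is group-theoretic, and we have converted it into a criterion on prime factors only in special cases. Our construction also gives no control of the genus or the bridge number. Such control would change the answer, since $S_4$ is never a TAV group of a $2$-bridge knot \cite{IMS2}.

\begin{problem}
Which of the groups in Theorem \ref{thm:smallest} are smallest TAV groups of knots of a given genus, or of a given bridge number?
\end{problem}

\end{document}
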